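\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\Mb}{\overline{\mathcal M}}

\begin{document}

\title[Quantum equals classical for Grassmannians]
{A short proof of the quantum equals classical theorem in the
  $K$-theory of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}


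\subjclass[2020]{Primary 14N35; Secondary 19E08, 14M15, 14E08}

\begin{abstract}
  Buch and Mihalcea proved that every equivariant $K$-theoretic
  Gromov-Witten invariant (3 points, genus zero) of a Grassmannian can
  be computed on a two-step flag variety.  We give a short proof of
  this theorem that treats all degrees at once.  A single vector space
  of polynomial matrices dominates the spaces on both sides of the
  formula, and in both cases the fibers are linear.  The theorem then
  follows from the birational invariance of the cohomology of
  structure sheaves.
\end{abstract}

\maketitle

\section{Introduction}

The kernel and span of a rational curve in a Grassmannian $X$ were
introduced by Buch \cite{buch}.  Buch, Kresch, and Tamvakis \cite{bkt}
used them to identify the 3-point, genus zero Gromov-Witten invariants
of $X$ with intersection numbers on a two-step flag variety $Y_d$.
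Buch and Mihalcea \cite[Thm.~4.2]{bm} extended this ``quantum equals
classical'' theorem to the equivariant version of the $K$-theoretic
invariants of Givental and Lee \cite{givental, lee}, in every degree
$d$.  The purpose of this paper is to give a simpler proof of their
result, which is Theorem~\ref{T:main} below.

The theorem compares Euler characteristics on the moduli space $M_d$
of 3-pointed stable maps with Euler characteristics on a fiber product
$Z_d^{(3)}$ of three Grassmann bundles over $Y_d$.  In \cite{bm} these
spaces are joined by an incidence variety $\mathrm{B}\ell_d$, which is
shown to have quotient singularities and to be birational to $M_d$.
The map $\mathrm{B}\ell_d \to Z_d^{(3)}$ is birational in small
degrees.  In large degrees its general fiber is shown to be non-empty,
by gluing curves supplied by \cite{bkt}, and to be rational, by a
normal form and Kleiman transversality.  Koll\'ar's theorem on higher
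direct images \cite[Thm.~7.1]{kollar:higher} then converts this
information about fibers into an identity in $K$-theory.

As far as we know, this has remained the simplest proof that covers
all degrees.  The extensions to cominuscule spaces in \cite{cp,
  bcmp:projected} build on it, and the type-uniform proof in
\cite{bcmp:positivity} concerns small degrees.  Sinha and Zhang
\cite{sz} have used wall-crossing to obtain a different formula for
the same invariants, in terms of Quot schemes.

Our proof rests on one observation: there is a vector space $H$ with
dominant rational maps to both $M_d$ and $Z_d^{(3)}$, whose fibers are
open subsets of linear subspaces.  The linearity is immediate from the
definitions, and the dominance is a dimension count.  Hence $H$ is
birational to the product of either space with a projective space, and
such a factor does not change Euler characteristics.  We do not need
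the variety $\mathrm{B}\ell_d$, Koll\'ar's theorem, a transversality
theorem, a construction of curves through three points, or a
distinction between small and large degrees.  The inputs that remain,
all of them also used in \cite{bm}, are the basic properties of $M_d$
and standard facts about resolution of singularities.

Several ingredients come from \cite{bm}, namely the variety
$Z_d^{(3)}$, the final pushforward from it to $Y_d$, and the
description of curves by matrices with balanced column degrees, in
which incidence conditions are linear \cite[proof of Thm.~2.1]{bm}.
What is new is to keep these matrices without dividing by column
operations, and to use them to parametrize $Z_d^{(3)}$ as well.  The
dimension count is a form of the standard deformation argument for
passing a rational curve through three points; compare
\cite[\S 2]{cp}.

Section~\ref{S:linear} constructs the two maps from $H$.  It also
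recovers the rationality of 3-point Gromov-Witten varieties as a
by-product.  Section~\ref{S:images} proves the birational invariance
that we need, and section~\ref{S:gw} deduces the formula for
Gromov-Witten invariants.

\section{Linear parametrizations of curves and flags} \label{S:linear}

We work over $\C$.  Fix integers $0<m<n$ and $d \geq 0$, and let $X =
\Gr(m,n)$ be the Grassmannian of $m$-planes in $\C^n$.  Write $M_d =
\Mb_{0,3}(X,d)$ for the coarse moduli space of 3-pointed stable maps
to $X$ of genus zero and degree $d$, with evaluation maps $\ev_i : M_d
\to X$.  We will use that $M_d$ is a projective variety of dimension
$m(n-m)+nd$ with finite quotient singularities \cite[Thms.~1
and~2]{fp}, and that it is irreducible \cite{kp, thomsen}.

Put $a = \max(m-d,0)$ and $b = \min(m+d,n)$.  Consider the partial
flag varieties $Y_d = \Fl(a,b;n)$ and $Z_d = \Fl(a,m,b;n)$, with
projections $p : Z_d \to X$ and $q : Z_d \to Y_d$.  The fiber product
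\[ Z_d^{(3)} = Z_d \times_{Y_d} Z_d \times_{Y_d} Z_d
   = \{ (A,V_1,V_2,V_3,B) \mid A \subset V_i \subset B \} \,,
\]
where $(A,B) \in Y_d$ and $V_i \in X$, is irreducible, non-singular,
and projective.  Let $e_i : Z_d^{(3)} \to Z_d$ be its three
projections.  The group $\GL(n)$ acts on all of these spaces.

Let $U$ be a dense open subset of a finite dimensional vector space
$H$.  We say that a morphism defined on $U$ has {\em linear fibers\/}
if each non-empty fiber is, as a set, the intersection of $U$ with a
linear subspace of $H$.

\begin{thm} \label{T:linear}
  There exist a representation $H$ of $\GL(n)$, an invariant dense
  open subset $U \subset H$, and equivariant morphisms $\mu : U \to
  M_d$ and $\zeta : U \to Z_d^{(3)}$, both dominant with linear
  fibers, such that $\ev_i \mu = p\, e_i \zeta$ for $i = 1,2,3$.
\end{thm}

\begin{proof}
  Write $d = d_1 + \dots + d_m$ with integers $0 \leq d_1 \leq \dots
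  \leq d_m \leq d_1+1$.  Then $d_j = 0$ exactly when $j \leq a$.  Set
  \[ \cE = \bigoplus_{j=1}^m \cO_{\bP^1}(-d_j) \qquad\text{and}\qquad
     H = \Hom(\cE, \C^n \otimes \cO_{\bP^1}) \,.
  \]
  An element $h \in H$ is an $n \times m$ matrix whose $j$-th column
  $h_j$ is a binary form of degree $d_j$ with coefficients in $\C^n$.
  There are $m+d$ coefficient vectors in all, so $\dim H = n(m+d)$.
  Let $A(h)$ be the span of the constant columns $h_1,\dots,h_a$, let
  $V_t(h)$ be the column span of $h$ at the point $t \in \bP^1$, and
  let $B(h) = \sum_t V_t(h)$ be the span of all the coefficient
  vectors.  Define
  \[ U = \{ h \in H \mid \dim V_t(h) = m \text{ for all $t \in \bP^1$,
     and } \dim B(h) = b \} \,.
  \]
  The first condition holds on a dense open set, because $\bP^1$ is a
  complete curve and, for each fixed $t$, the condition fails in
  codimension $n-m+1 \geq 2$.  So does the second, because $b$ is the
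  maximal rank of an $n \times (m+d)$ matrix.

  Each $h \in U$ embeds $\cE$ as a subbundle of $\C^n \otimes
  \cO_{\bP^1}$.  Hence $\dim A(h) = a$, and $t \mapsto V_t(h)$ is a
  morphism $\bP^1 \to X$ of degree $d$.  Fix distinct points $t_1,
  t_2, t_3 \in \bP^1$ and set
  \[\begin{split}
    \mu(h) &= \big(\bP^1,\, t_1, t_2, t_3,\ t \mapsto V_t(h)\big) \,, \\
    \zeta(h) &= \big(A(h),\, V_{t_1}(h), V_{t_2}(h), V_{t_3}(h),\,
    B(h)\big) \,.
  \end{split}\]
  These are equivariant morphisms, and $\ev_i \mu = p\, e_i \zeta$.

  \smallskip\noindent{\em The map $\mu$.}
  Since $(\bP^1,t_1,t_2,t_3)$ has no non-trivial automorphisms, the
  fiber of $\mu$ through $h \in U$ is $U \cap L$, where
  \[ L = \{ g \in H \mid V_t(g) \subset V_t(h) \text{ for all } t \}
     = h \circ \End(\cE) \,.
  \]
  As $d_i - d_j \geq -1$ for all $i,j$, this linear space has
  dimension $\sum_{i,j} (d_i-d_j+1) = m^2$.  The image of $\mu$
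  therefore has dimension $n(m+d) - m^2 = \dim M_d$, so $\mu$ is
  dominant.

  \smallskip\noindent{\em The map $\zeta$.}
  Let $h \in U$ and write $\zeta(h) = (A,V_1,V_2,V_3,B)$.  The fiber
  of $\zeta$ through $h$ is $U \cap L'$, where $L'$ is the linear
  space
  \[ L' = \{ g \in H \mid A(g) \subset A,\ B(g) \subset B, \text{ and }
     V_{t_i}(g) \subset V_i \text{ for } i = 1,2,3 \} \,.
  \]
  To bound its dimension, put $r = m-a$ and $s = b-m$.  The quotient
  bundle $\cQ = (B \otimes \cO_{\bP^1})/h(\cE)$ has rank $s$ and
  degree $d$, so it splits as $\bigoplus_{l=1}^s \cO_{\bP^1}(c_l)$
  with $\sum c_l = d$.  A global section of $\cQ^\vee$ is a linear
  form on $B$ that vanishes on every $V_t(h)$.  These subspaces span
  $B$, so $H^0(\cQ^\vee) = 0$, which means that $c_l \geq 1$ for all
  $l$.

  For $g \in L'$, let $\bar g_j \in H^0(\cQ(d_j))$ be the image of the
  $j$-th column of $g$.  The kernel of the linear map $g \mapsto (\bar
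  g_1, \dots, \bar g_m)$ is contained in $L$.  If $j \leq a$, then
  $g_j \in A$ and so $\bar g_j = 0$.  If $j > a$, then $\bar g_j$
  vanishes at $t_1, t_2, t_3$, so it lies in the subspace
  \[ H^0\big(\cQ(d_j)(-t_1-t_2-t_3)\big) \ \cong \
     \bigoplus_{l=1}^s H^0\big(\cO_{\bP^1}(c_l+d_j-3)\big) \,.
  \]
  Here $c_l \geq 1$ and $d_j \geq 1$, so the $l$-th summand has
  dimension $c_l+d_j-2$.  Thus
  \[ \dim L' \ \leq \ m^2 + \sum_{j=a+1}^m \sum_{l=1}^s (c_l+d_j-2)
     \ = \ m^2 + (r+s)d - 2rs \,.
  \]
  We subtract this from $\dim H$.  Since $n-r-s = a+(n-b)$ and $r, s
  \leq d$, we obtain
  \[\begin{split}
    \dim \overline{\zeta(U)} \ &\geq \ m(n-m) + da + d(n-b) + 2rs \\
    &\geq \ m(n-m) + ra + s(n-b) + 2rs \,.
  \end{split}\]
  The last expression is $\dim Z_d^{(3)}$: its four terms count the
  choices of $V_1 \in X$, of $A \subset V_1$, of $B \supset V_1$, and
  of $V_2, V_3$ between $A$ and $B$.  Therefore $\zeta$ is dominant.
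\end{proof}

\begin{lemma} \label{L:product}
  Let $U$ be a dense open subset of a vector space $H$, let $f : U \to
  N$ be a dominant morphism of varieties with linear fibers, and set
  $k = \dim H - \dim N$.  Then there is a linear map $\lambda : H \to
  \C^k$ such that $(f,\lambda) : U \to N \times \C^k$ is birational.
\end{lemma}

\begin{proof}
  Take a non-empty fiber $U \cap L$ of the generic dimension $k$, and
  choose $\lambda$ to be injective on the linear space $L$.  The
  non-empty fibers of $(f,\lambda)$ are open subsets of affine
  subspaces of $H$, hence irreducible, and those that meet $U \cap L$
  are single points.  By semicontinuity of fiber dimension,
  $(f,\lambda)$ is injective on a dense open subset of $U$.  Its
  source and target are irreducible of the same dimension and the
  characteristic is zero, so it is birational.
\end{proof}

The following consequence recovers \cite[Cor.~2.2]{bm} and the
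Grassmannian case of \cite[Thm.~0.2]{cp}.  It is not used in the proof
of Theorem~\ref{T:main}.

\begin{cor}
  Let $\ev = (\ev_1,\ev_2,\ev_3) : M_d \to X^3$.  The fiber of $\ev$
  over a general point of its image is irreducible and rational.  If
  $d \geq \max(m,n-m)$, then $\ev$ is surjective.
\end{cor}

\begin{proof}
  By Lemma~\ref{L:product}, some map $(\mu,\lambda)$ is an open
  embedding on a dense open set $U' \subset U$.  For $c \in
  \lambda(U')$, the map $\mu$ identifies $S = U' \cap \lambda^{-1}(c)$
  with a dense open subset of $M_d$.  The fiber of $\ev$ over
  $(V_1,V_2,V_3)$ meets $S$ in an open subset of the affine space $\{
  h \in \lambda^{-1}(c) \mid V_{t_i}(h) \subset V_i \text{ for all } i
  \}$.  Since $\dim (M_d \smallsetminus S) < \dim M_d$, every
  component of a general fiber meets $S$.  This proves the first
  claim.  If $d \geq \max(m,n-m)$, then $Z_d^{(3)} = X^3$ and $\ev \mu
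  = \zeta$ is dominant, which proves the second.
\end{proof}

\section{Direct images of structure sheaves} \label{S:images}

Let $T \subset \GL(n)$ be a maximal torus.  For a projective
$T$-variety $N$, we write $K^T(N)$ for the Grothendieck ring of
equivariant vector bundles.  The Euler characteristic of such a bundle
$\cF$ is the virtual representation $\chi^T_N(\cF) = \sum_j (-1)^j
[H^j(N,\cF)]$.  When $N$ is non-singular, $K^T(N)$ is also the
Grothendieck group of equivariant coherent sheaves.  An equivariant
morphism $f$ of non-singular projective $T$-varieties therefore has a
pushforward $f_*[\cF] = \sum_j (-1)^j [R^j f_* \cF]$.  This operation
is functorial and satisfies the projection formula and flat base
change \cite[Ch.~5]{cg}.

We need three standard facts about singularities.  A {\em
  resolution\/} is a proper birational morphism from a non-singular
variety.

\begin{itemize}
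\item[(i)] Every irreducible projective variety has a projective
  resolution that is an isomorphism over the non-singular locus.  For
  a $T$-variety it can be chosen equivariant \cite[Thm.~3.36 and
  Prop.~3.9.1]{kollar:resolution}.

\item[(ii)] If $R\pi_* \cO_{N'} = \cO_N$ holds for one resolution $\pi
  : N' \to N$, then it holds for all of them \cite[Thm.~5.10]{km}.  In
  this case $N$ is said to have {\em rational singularities}.

\item[(iii)] Finite quotient singularities are rational
  \cite[Prop.~5.15]{km}.
\end{itemize}

They have the following well known consequence.

\begin{lemma} \label{L:euler}
  Let $f : W \to N$ be an equivariant morphism of irreducible
  projective $T$-varieties, where $W$ is non-singular and $N$ has
  rational singularities.  Suppose that $f$ is the first component of
  a birational map $W \dashrightarrow N \times \bP^k$, which need not
  be equivariant.  Then $\chi^T_W(f^*\alpha) = \chi^T_N(\alpha)$ for
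  all $\alpha \in K^T(N)$.
\end{lemma}

\begin{proof}
  Resolving the closure of the graph of the birational map gives
  resolutions $\pi : W' \to W$ and $\pi' : W' \to N \times \bP^k$ with
  $f \pi = \pr_1 \pi'$.  Both $W$ and $N \times \bP^k$ have rational
  singularities, so
  \[ Rf_* \cO_W = Rf_* R\pi_* \cO_{W'} = R{\pr_1}_* R\pi'_* \cO_{W'}
     = R{\pr_1}_* \cO_{N \times \bP^k} = \cO_N \,.
  \]
  By the projection formula and the Leray spectral sequence, the
  pullback $H^j(N,\cF) \to H^j(W,f^*\cF)$ is then bijective for every
  vector bundle $\cF$ on $N$.  If $\cF$ is equivariant, this pullback
  is a map of $T$-modules, because $f$ is equivariant.
\end{proof}

\section{Gromov-Witten invariants} \label{S:gw}

Three classes $\alpha_1, \alpha_2, \alpha_3 \in K^T(X)$ determine the
{\em equivariant $K$-theoretic Gromov-Witten invariant}
\[ I^T_d(\alpha_1,\alpha_2,\alpha_3) = \chi^T_{M_d}(\ev_1^*\alpha_1
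   \cdot \ev_2^*\alpha_2 \cdot \ev_3^*\alpha_3) \,.
\]

\begin{thm}[Buch, Mihalcea] \label{T:main}
  Let $X = \Gr(m,n)$.  For every degree $d \geq 0$ and all $\alpha_1,
  \alpha_2, \alpha_3 \in K^T(X)$,
  \[ I^T_d(\alpha_1,\alpha_2,\alpha_3) = \chi^T_{Y_d}(q_*p^*\alpha_1
     \cdot q_*p^*\alpha_2 \cdot q_*p^*\alpha_3) \,.
  \]
\end{thm}

\begin{proof}
  Let $H$, $U$, $\mu$, $\zeta$ be as in Theorem~\ref{T:linear}.  The
  closure of the graph of $(\mu,\zeta)$ in $\bP(H \oplus \C) \times
  M_d \times Z_d^{(3)}$ is a projective $T$-variety that contains $U$
  as a dense open subset.  Let $W$ be an equivariant resolution of it
  as in (i).  Then $U$ is dense and open in $W$, and $\mu$ and $\zeta$
  extend to equivariant morphisms on $W$.  The diagram
  \[\xymatrix{
    W \ar[rr]^{\mu} \ar[d]_{\zeta} & & M_d \ar[d]^{\ev_i} \\
    Z_d^{(3)} \ar[r]^{e_i} & Z_d \ar[r]^{p} & X }
  \]
  commutes, since it does so on $U$.  The variety $Z_d^{(3)}$ is
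  non-singular, and $M_d$ has rational singularities by (iii).  In
  view of Theorem~\ref{T:linear} and Lemma~\ref{L:product}, we may
  therefore apply Lemma~\ref{L:euler} to both $\mu$ and $\zeta$.  With
  $\beta_i = p^*\alpha_i$, this gives
  \begin{equation} \label{E:transfer}
    I^T_d(\alpha_1,\alpha_2,\alpha_3)
    = \chi^T_W\Big(\prod_{i=1}^3 \mu^* \ev_i^* \alpha_i\Big)
    = \chi^T_W\Big(\prod_{i=1}^3 \zeta^* e_i^* \beta_i\Big)
    = \chi^T_{Z_d^{(3)}}\Big(\prod_{i=1}^3 e_i^* \beta_i\Big) \,.
  \end{equation}

  It remains to push the last product forward to $Y_d$.  Let $u : P
  \to Y_d$ be a smooth projective equivariant morphism, and let
  $\gamma \in K^T(P)$ and $\beta \in K^T(Z_d)$.  For the projections
  $\pr_1$ and $\pr_2$ of $P \times_{Y_d} Z_d$, flat base change and
  the projection formula yield
  \[ u_* {\pr_1}_* (\pr_1^*\gamma \cdot \pr_2^*\beta)
     = u_*(\gamma \cdot u^* q_* \beta) = u_*\gamma \cdot q_*\beta \,.
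  \]
  Taking first $P = Z_d$ and then $P = Z_d \times_{Y_d} Z_d$, we find
  that the pushforward of $\prod_i e_i^*\beta_i$ to $Y_d$ is $\prod_i
  q_*\beta_i$.  Together with (\ref{E:transfer}), this proves the
  theorem.
\end{proof}

\begin{remark}
  The argument never uses that $T$ is a maximal torus.  It applies
  without change to any closed subgroup of $\GL(n)$, and the trivial
  subgroup gives the non-equivariant formula.
\end{remark}

\end{document}
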